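# A short proof of the Boshernitzan–Damanik theorem on the repetition property for skew-shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show by a direct computation that an orbit of the skew-shift on $\mathbb T^k$ has the repetition property exactly when its initial point satisfies an explicit Diophantine condition. Each of the six parts of the theorem of Boshernitzan and Damanik then follows in a few lines. In a separate supplement we settle the case their theorem leaves undecided: on $\mathbb T^3$, the metric repetition property holds if and only if the frequency is not a Brjuno number.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\langle x\rangle$ be the distance from $x\in\mathbb T$ to $0$. We give $\mathbb T^k$ the metric $\operatorname{dist}(x,y)=\sum_j\langle x_j-y_j\rangle$ and write $|E|$ for Lebesgue measure. The letter $q$ always denotes a positive integer. For $k\ge2$ and $\alpha\in\mathbb T$, the *skew-shift* is
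$$T(\omega_1,\dots,\omega_k)=(\omega_1+\alpha,\ \omega_2+\omega_1,\ \dots,\ \omega_k+\omega_{k-1}).$$

Let $PRP(T)$ be the set of $\omega\in\mathbb T^k$ whose orbit has the *repetition property*: for every $\varepsilon>0$ and every integer $r\geq1$ there is $q$ with
$$\operatorname{dist}(T^n\omega,T^{n+q}\omega)<\varepsilon\qquad(0\le n\le rq).$$
The map $T$ has (TRP) if $PRP(T)\neq\emptyset$, (MRP) if $|PRP(T)|>0$, and (GRP) if $PRP(T)=\mathbb T^k$. These properties were introduced in [1] to exclude eigenvalues of ergodic Schrödinger operators.

**Theorem 1** (Boshernitzan–Damanik [2, Theorem 1]). *Let $\alpha$ be irrational.*

- **(a)** *For every $k\ge2$, $T$ has (TRP) if and only if $\liminf_{q\to\infty}q^{k-1}\langle q\alpha\rangle=0$.*
- **(b)** *For $k=2$, each of (TRP), (MRP), (GRP) is equivalent to $\liminf_{q\to\infty}q\langle q\alpha\rangle=0$.*
- **(c)** *If $k\ge3$, then $T$ does not have (GRP).*
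- **(d)** *If $k\ge3$, then for almost every $\alpha$, $T$ does not have (TRP).*
- **(e)** *If $k=3$, then $T$ has (MRP) for a residual set of $\alpha$.*
- **(f)** *If $k\ge4$, then $T$ does not have (MRP).*

### The known proof

The only proof of Theorem 1 that I know is the original one. In the numbering of the arXiv version of [2], it has the following steps.

1. A *joint* repetition property is introduced. It is shown to survive shifts, dilations, addition of linear sequences and, for linearly recurrent sequences, division by integers (Lemmas 6–8).
2. These operations are used to split a polynomial into jointly repetitive monomials (Theorem 2).
3. Single monomials are treated by an induction on the degree (Theorem 3).
4. The cubics $\alpha n^3+\beta n^2$ are treated with a category lemma from Boshernitzan's appendix to [3] (Theorem 4).
5. The coordinates of the orbit are reassembled, and part (b) is quoted from [1].

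### What is new

We replace this chain by one statement, proved directly from the definition.

**Criterion.** *Put $\omega_0=\alpha$. Then $\omega\in PRP(T)$ if and only if*
$$\inf_{q\ge1}\ \max_{0\le j\le k-2}\ q^{\,k-1-j}\langle q\omega_j\rangle=0.\tag{C}$$

The main observation is that the displacement $T^{n+q}\omega-T^n\omega$, as long as it stays small, obeys the skew-shift recursion over $\mathbb R$ and not merely modulo $1$. It is therefore described by one small real polynomial, and a single interpolation bounds all its coordinates.

The proof needs no joint repetition property, no preservation lemmas, no separate theory of polynomial sequences and no imported category lemma. Part (b) needs no separate argument. The proof also identifies the set $PRP(T)$ for every $k$ and $\alpha$, which is not done in [2].

Sections 2 and 3 are the entire proof of Theorem 1. They use only Lagrange interpolation, Dirichlet's pigeonhole argument and basic measure theory. Section 4 proves the additional result on Brjuno numbers and is not needed for Theorem 1.

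**Credit for ideas.** The pigeonhole multiplier in Section 2 comes from the proof for $k=2$ in [1]. The lifting step extends the observation made there that a small displacement cannot go around the circle. The use of rational $\alpha$ as a dense set in (e) comes from [2]. The principle that a polynomial staying near the integers on a long interval has nearly rational coefficients is standard. The weights in (C) are those of the smoothness norms of Green and Tao [5], but we use none of their results.

## 2. Proof of the Criterion

Implied constants depend only on $k$, and also on $r$ when we write $O_r$. We often use $\langle ax\rangle\le|a|\langle x\rangle$ for $a\in\mathbb Z$.

Write $T^n\omega=(x_1(n),\dots,x_k(n))$ and $x_0(n)=\omega_0$. The recursion $x_j(n+1)=x_j(n)+x_{j-1}(n)$ and Pascal's rule give
$$x_j(n)=\sum_{i=0}^{j}\binom n{j-i}\omega_i.\tag{1}$$
Put $K=k!$. For $1\le m\le k$ the polynomial $K\binom tm$ has integer coefficients. Hence
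$$K\left[\binom{n+h}m-\binom nm\right]=h\,P_m(n,h),\tag{2}$$
where $P_m$ is a polynomial of total degree $m-1$ with integer coefficients.

### (C) implies repetition

Fix $r$ and a large integer $D$. Choose $q'$ for which the maximum in (C) is less than $D^{-k-1}$. By the pigeonhole principle there is $1\le d\le D$ with $\langle dq'\omega_{k-1}\rangle\le 1/D$. Then $q=dq'$ satisfies
$$q^{k-1-i}\langle q\omega_i\rangle\le 1/D\qquad(0\le i\le k-1).$$
Let $Q=Kq$. By (1) and (2), for $0\le n\le rQ$ and $1\le j\le k$,
$$\big\langle x_j(n+Q)-x_j(n)\big\rangle=\Big\langle\sum_{i<j}P_{j-i}(n,Q)\,q\omega_i\Big\rangle\le\sum_{i<j}O_r(q^{j-1-i})\langle q\omega_i\rangle=O_r(1/D).$$
Since $D$ is arbitrary, $\omega\in PRP(T)$.

### Repetition implies (C)

Let $0<\varepsilon<1/3$, and take $q$ from the repetition property with $r=k$.

*Lift.* For $0\le n\le kq$, let $y_j(n)\in(-\varepsilon,\varepsilon)$ be the real number representing $x_j(n+q)-x_j(n)$. In particular $y_0(n)=0$. For $j\geq1$ and $n<kq$, the number
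$$y_j(n+1)-y_j(n)-y_{j-1}(n)$$
is an integer of absolute value less than $1$, so it is zero. As in (1), but now in $\mathbb R$, it follows that
$$y_k(n)=f(n)\quad(0\le n\le kq),\qquad\text{where}\quad f(t)=\sum_{i=1}^k\binom t{k-i}y_i(0).$$

*Interpolate.* The polynomial $s\mapsto f(qs)$ has degree less than $k$ and is bounded by $\varepsilon$ at $s=0,1,\dots,k-1$. By Lagrange interpolation at these fixed nodes, its coefficients are $O(\varepsilon)$. So the coefficient of $t^l$ in $f$ is $O(\varepsilon q^{-l})$.

Let $\Delta f(t)=f(t+1)-f(t)$. Since $\Delta^m$ annihilates $t^l$ for $l<m$, we get
$$y_{j+1}(0)=(\Delta^{k-1-j}f)(0)=O(\varepsilon q^{\,j+1-k})\qquad(0\le j<k).\tag{3}$$

*Solve for $\omega_j$.* By (1), we have in $\mathbb T$
$$q\omega_j=y_{j+1}(0)-\sum_{i<j}\binom q{j+1-i}\omega_i .$$
Multiply by $K^j$, put $\theta_j=K^jq\omega_j$, and use (2) with $n=0$, $h=q$:
$$\theta_j=K^jy_{j+1}(0)-\sum_{i<j}K^{j-1-i}P_{j+1-i}(0,q)\,\theta_i .$$
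The coefficient of $\theta_i$ is an integer of size $O(q^{j-i})$. So (3) and induction on $j$, starting with the empty sum at $j=0$, give $\langle\theta_j\rangle=O(\varepsilon q^{\,j+1-k})$.

Therefore $Q=K^kq$ satisfies $Q^{k-1-j}\langle Q\omega_j\rangle=O(\varepsilon)$ for all $j<k$. Since $\varepsilon$ is arbitrary, (C) holds. ∎

## 3. Proof of Theorem 1

**(a)** As $\alpha$ is irrational, every $\langle q\alpha\rangle$ is positive. So the condition in (a) is equivalent to $\inf_q q^{k-1}\langle q\alpha\rangle=0$. This is necessary for (C), and for $\omega=0$ it is exactly (C).

**(b)** For $k=2$, (C) reads $\inf_q q\langle q\alpha\rangle=0$ and does not involve $\omega$. So $PRP(T)$ is $\mathbb T^2$ if this holds, and is empty otherwise.

**(c)** For $k\ge3$, (C) forces $\inf_q q\langle q\omega_1\rangle=0$. This fails for $\omega_1=\sqrt2$: if $p$ is the integer nearest to $q\sqrt2$, then $1\le|2q^2-p^2|\le4q\langle q\sqrt2\rangle$.

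**(d) and (f)** The set $W=\{\beta\in\mathbb T:\inf_q q^2\langle q\beta\rangle=0\}$ is null, since $|W|\le\sum_q2\varepsilon/q^2$ for every $\varepsilon>0$. For $k\ge3$, (C) forces $\alpha\in W$, which proves (d). For $k\ge4$, (C) forces $\omega_1\in W$, which proves (f).

**(e)** We use the classical fact that
$$\inf_q q\langle q\beta\rangle=0\quad\text{for almost every }\beta.\tag{4}$$
Its short proof is recalled below. For any $\alpha\in\mathbb T$ and $\varepsilon>0$, put
$$E(\alpha,\varepsilon)=\bigcup_{q:\ q^2\langle q\alpha\rangle<\varepsilon}\{\beta\in\mathbb T:\ q\langle q\beta\rangle<\varepsilon\}.$$
These sets shrink as $\varepsilon\downarrow0$. For $k=3$, the Criterion says that $\omega\in PRP(T)$ exactly when $\omega_1$ lies in all of them. Hence
$$|PRP(T)|=\lim_{\varepsilon\downarrow0}|E(\alpha,\varepsilon)|.\tag{5}$$

Let $U_m=\{\alpha\in\mathbb T:|E(\alpha,1/m)|>1-1/m\}$.

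- *$U_m$ is open.* If $\alpha\in U_m$, finitely many $q$ in the union already give measure greater than $1-1/m$. The finitely many inequalities $q^2\langle q\alpha\rangle<1/m$ persist near $\alpha$.
- *$U_m$ contains every rational $a/b$.* By (4), for almost every $\beta$ there is an integer $s\geq1$ with $s\langle s\beta\rangle<1/(mb^2)$. Then $q=bs$ shows that $\beta\in E(a/b,1/m)$.

So the irrational points of $\bigcap_mU_m$ form a residual set. For each of them, (5) gives $|PRP(T)|=1$. ∎

*Proof of (4).* For $0<c<1$, let $B_c=\{\beta:q\langle q\beta\rangle\ge c\text{ for all }q\}$. If $\beta\in B_c$, Dirichlet's theorem gives fractions $p/q$ with $q$ arbitrarily large and $|\beta-p/q|<q^{-2}$. The open interval of radius $cq^{-2}$ about $p/q$ misses $B_c$. It fills the proportion $c/2$ of the interval of radius $2q^{-2}$ about $\beta$. So no point of $B_c$ is a density point, and $|B_c|=0$ by Lebesgue's density theorem. Now take the union over $c=1/2,1/3,\dots$. ∎

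## 4. Supplement: the exact form of part (e)

Theorem 1 decides (TRP), (MRP) and (GRP) for every $k$ and $\alpha$, except for (MRP) when $k=3$. Formula (5) lets us decide this case too.

Let $a_n/b_n$, $n\ge0$, be the continued fraction convergents of an irrational $\alpha$. Recall that $\alpha$ is a *Brjuno number* if $\sum_n(\log b_{n+1})/b_n<\infty$.

**Theorem 2.** *For $k=3$ and irrational $\alpha$, the map $T$ has (MRP) if and only if $\alpha$ is not a Brjuno number.*

We use three standard facts [6, Chapters I–II].

- We have $1/(2b_{n+1})<|b_n\alpha-a_n|<1/b_{n+1}$.
- The $b_n$ grow at least exponentially, so $\sum_n(1+\log b_n)/b_n<\infty$.
- Every reduced fraction $a/b$ with $|\alpha-a/b|<1/(2b^2)$ is a convergent (Legendre).

The divergence half of the proof follows the second moment method of Duffin and Schaeffer [4].

*Proof.* Fix $0<\varepsilon<1/2$ and put $G_q=\{\beta:q\langle q\beta\rangle<\varepsilon\}$. This set has period $1/q$ and consists of $q$ disjoint arcs of length $2\varepsilon/q^2$.

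**Suppose $\alpha$ is a Brjuno number.** If $q^2\langle q\alpha\rangle<\varepsilon$, Legendre's theorem gives $q=mb_n$ with $\langle q\alpha\rangle=m|b_n\alpha-a_n|$. Since $\langle q\alpha\rangle\le1/2$, we have $m<b_{n+1}$. Thus
$$|E(\alpha,\varepsilon)|\le\sum_n\sum_{m<b_{n+1}}\frac{2\varepsilon}{mb_n}\le2\varepsilon\sum_n\frac{1+\log b_{n+1}}{b_n}.$$
The last series converges, so $|PRP(T)|=0$ by (5).

**Suppose $\alpha$ is not a Brjuno number.** Consider the pairs $\lambda=(n,m)$ with
$$1\le m\le M_n:=(\varepsilon b_{n+1}/b_n^2)^{1/3}.$$
For such a pair, put $q=mb_n$ and $w_\lambda=|G_q|=2\varepsilon/q$. Then $q^2\langle q\alpha\rangle<m^3b_n^2/b_{n+1}\le\varepsilon$, so $G_q\subset E(\alpha,\varepsilon)$. Define
$$A_\lambda=\Big\{\beta:\ \Big\langle b_n\beta-\frac pm\Big\rangle<\frac{\varepsilon}{b_nm^2}\ \text{ for some }p\text{ coprime to }m\Big\}\subset G_q .$$
The map $\beta\mapsto b_n\beta$ preserves measure, so $|A_\lambda|=w_\lambda\,\varphi(m)/m$, where $\varphi$ is Euler's function.

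*First moment.* Let $V_N=\sum w_\lambda$ and $S_N=\sum|A_\lambda|$, both summed over the pairs with $n\le N$. Since $\sum_{m\le M}1/m\ge\log M$ for every real $M>0$,
$$V_N\ge\frac{2\varepsilon}3\sum_{n\le N}\frac{\log b_{n+1}-2\log b_n+\log\varepsilon}{b_n}\longrightarrow\infty.$$
The identity $m=\sum_{d\mid m}\varphi(d)$ gives
$$\sum_{m\le M}\frac1m=\sum_{de\le M}\frac{\varphi(d)}{d^2e^2}\le2\sum_{d\le M}\frac{\varphi(d)}{d^2}.$$
Hence $V_N\le2S_N$, and $S_N\to\infty$.

*Overlaps.* We claim that distinct pairs $\lambda=(n,m)$ and $\lambda'=(n',m')$ satisfy
$$|A_\lambda\cap A_{\lambda'}|\le2w_\lambda w_{\lambda'}.\tag{6}$$

First let $n<n'$, and put $q'=m'b_{n'}$. Since $q^2\le\varepsilon b_{n+1}\le\varepsilon q'$, each arc of $G_q$ has length $\ell\ge1/q'$. It is covered by at most $2\ell q'$ periods of $G_{q'}$, so it meets $G_{q'}$ in measure at most $2\ell w_{\lambda'}$. Summing over the arcs gives (6).

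Now let $n=n'$ and $m<m'$. Put $\eta=\varepsilon/b_n$ and work in the variable $b_n\beta$. The arcs about the reduced fractions $p/m$ and $p'/m'$ can meet only if
$$0<\langle p/m-p'/m'\rangle<2\eta/m^2.$$
The homomorphism $(p,p')\mapsto p/m-p'/m'$ maps $\mathbb Z/m\mathbb Z\times\mathbb Z/m'\mathbb Z$ onto a finite subgroup of $\mathbb T$. In any such subgroup, the nonzero elements within $\delta$ of $0$ make up a proportion at most $2\delta$. So at most $mm'\cdot4\eta/m^2$ pairs of arcs meet, each in measure at most $2\eta/m'^2$. The total is at most $8\eta^2/(mm')=2w_\lambda w_{\lambda'}$, which proves (6).

*Conclusion.* Apply the Cauchy–Schwarz inequality to the sum of the indicator functions of the $A_\lambda$ with $n\le N$. By (6),
$$|E(\alpha,\varepsilon)|\ge\frac{S_N^2}{S_N+2V_N^2}\ge\frac{S_N^2}{S_N+8S_N^2}\longrightarrow\frac18 .$$
This bound does not depend on $\varepsilon$, so (5) gives $|PRP(T)|\ge1/8$. ∎
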